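\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Recurrent ancient solutions]{Recurrent ancient solutions of reaction-diffusion equations and of the parabolic Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $\Delta u=u_t+F'(u)$ in $\Rn$ is formally a gradient flow. By a theorem of Gallay and Slijep\v cevi\'c, when $n\le 2$ the $\omega$-limit set of every bounded solution contains a steady state. We show that this is false in higher dimension. The parabolic Allen-Cahn equation for $n\ge 6$, and its unbalanced version for $n\ge 4$, have bounded eternal solutions which are almost periodic in time and not stationary. Their $\alpha$- and $\omega$-limit sets contain no steady state. In the opposite direction, we show that bounded time-periodic solutions are stationary in every dimension. The case $n=3$ remains open.
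\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of L. Modica \cite{Mo} states that a bounded entire solution of $\Delta u=F'(u)$, with $F\ge0$, obeys the bound $|Du|^2\le 2F(u)$. Banerjee and Garofalo \cite{BG} found that the same bound holds for bounded ancient solutions of
\begin{equation}\label{e0}
\Delta u=u_t+F'(u).
\end{equation}
They also showed that, if the zeros of $F$ are isolated, equality at one point makes $u$ one-dimensional and independent of time. This led them to ask how much of the rigidity of the elliptic theory is inherited by ancient solutions. For the Allen-Cahn equation
\begin{equation}\label{ac}
\Delta u-u_t=u^3-u
\end{equation}
they conjectured, in analogy with De Giorgi's conjecture, that a bounded ancient solution which increases in one space direction is a traveling wave.

The elliptic conjecture was settled for $n=2,3$ in \cite{GG}, \cite{AC} and disproved for $n\ge 9$ in \cite{dPKW}. For the recent work on the remaining dimensions see \cite{CFFFS}, \cite{LLW}, \cite{O}. The parabolic conjecture, taken literally, is contradicted by the interacting fronts of \cite{HN} and \cite{MN}; the positive eternal solutions of \eqref{ac} have now been described in \cite{GWZ}. These examples still share a weaker form of rigidity with traveling waves: they converge locally to steady states as $t\to\pm\infty$. This is what one expects of a gradient flow. It leads to a basic question, which involves no monotonicity.

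\smallskip
\emph{Let $u$ be a bounded solution of \eqref{e0} in $\Rn\times(0,\infty)$, and let $\omega(u)$ be the set of locally uniform limits of $u(\cdot,t_i)$ along sequences $t_i\to\infty$. Does $\omega(u)$ contain a steady state?}
\smallskip

By Birkhoff's theorem on minimal sets, this is the same as asking whether every uniformly recurrent ancient solution is stationary. On a bounded domain the energy is a Lyapunov function, and $\omega(u)$ consists of steady states. In $\Rn$ the energy is infinite and can flow in from infinity. There $\omega(u)$ may contain nonstationary functions, see \cite{ER}, \cite{P1}, \cite{PY}, but in those examples it contains steady states as well. Gallay and Slijep\v cevi\'c \cite{GS1}, \cite{GS2} proved that the answer is affirmative for $n\le 2$. Their counterexamples in higher dimension concern a wider class of equations, with nonlinearities depending on $x$. For \eqref{e0} the question has, to our knowledge, remained open in every dimension $n\ge3$; see \cite{P2} for a survey.

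The main result of this paper is that the answer is negative, even for the Allen-Cahn equation. We say that a bounded solution in $\Rn\times\R$ is \emph{limit periodic} if for every compact set $E\subset\Rn$ and every $\delta>0$ there is $T_0>0$ such that
\begin{equation}\label{lp}
|u(x,t+jT_0)-u(x,t)|\le\delta\qquad\text{for all }x\in E,\ t\in\R,\ j\in\Z.
\end{equation}
This is a strong form of almost periodicity in time. In Theorem \ref{T:ac} we prove that \emph{for every $n\ge6$, equation \eqref{ac} has a limit periodic solution which is not stationary}. In Theorem \ref{T:unb} we prove \emph{the same for every $n\ge4$ for the unbalanced equation}
\begin{equation}\label{unb}
\Delta u-u_t=u^3-u-h,\qquad 0<|h|<\frac{2}{3\sqrt3}.
\end{equation}

For such a solution no sequence $u(\cdot,t_i)$ converges to a steady state $V$. Otherwise $u(\cdot,t_i+t)\to V$ uniformly in $E\times[0,T_0]$. Then \eqref{lp} gives $|u-V|\le\delta$ in $E\times\R$, and so $u\equiv V$. Thus the restriction on the dimension in the theorem of Gallay and Slijep\v cevi\'c cannot be removed. We are not able to treat $n=3$, nor $n=4,5$ when $h=0$.

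The mechanism is geometric. Equation \eqref{unb} has a metastable constant state, and a critical nucleus in $\R^3$ which tends to that state at infinity. In $\R^4$ we build a thin ring whose cross section is this nucleus. The ring shrinks by curvature, with radius about $\sqrt{2|t|}$, and since the nucleus is unstable it can be made to dissolve at a prescribed moment. We then superpose infinitely many rings, one of which dissolves near the origin at each time $kT$, $k\in\Z$. They lie in different complex lines of $\C^2$. The lines can be chosen so that any two rings are far apart whenever both are present.

In Section \ref{S:per} we show that bounded time-periodic solutions of \eqref{e0} are stationary in every dimension, so that \eqref{lp} cannot be improved to exact periodicity. In Section \ref{S:ring} we state a general existence result, Theorem \ref{T:gen}, and study a single ring. In Section \ref{S:glue} we glue the rings. In Sections \ref{S:unb} and \ref{S:ac} we apply Theorem \ref{T:gen} to \eqref{unb} and \eqref{ac}. The balanced case needs a further idea, because there is no nucleus over the pure phases $\pm1$. We replace the metastable constant by a pattern of stripes, at the cost of two dimensions. Section \ref{S:open} contains two conjectures.

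Several of our tools are borrowed. Combining an approximate solution of high order with a rough spectral bound goes back to \cite{dMS}. Ancient shrinking interfaces for \eqref{ac} were constructed by gluing in \cite{dPG}. The circle action on $\R^4$ was used for elliptic concentration problems in \cite{RS}. The reduction in Section \ref{S:ac} is of the kind used to justify amplitude equations, see \cite{KSM}.

\section{A Liouville theorem for time-periodic solutions}\label{S:per}

For $n\le2$ the following result is contained in the theory of \cite{GS1}. The short proof below works in all dimensions. We assume that $F\in C^{2,\beta}_{loc}(\R)$.

\begin{thrm}\label{T:per}
Let $u$ be a bounded solution of \eqref{e0} in $\Rn\times\R$ which is $T$-periodic in $t$. Then $u_t\equiv0$.
\end{thrm}

\begin{proof}
Let $v=u_t$ and $\phi=\exp(-\ve\sqrt{1+|x|^2})$, with $0<\ve\le1$, so that $|D\phi|\le\ve\phi$. By Schauder theory $Du$, $v$ and $Dv$ are bounded. All integrals below are over $\Rn\times(0,T)$. Multiplying $\Delta v=v_t+F''(u)v$ by $v\phi$ gives
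\[
\int|Dv|^2\phi\le C\int v^2\phi,
\]
with $C$ independent of $\ve$. Multiplying \eqref{e0} by $v\phi$ and using the periodicity gives
\[
\int v^2\phi=-\int v\,Du\cdot D\phi .
\]
Since $v(x,\cdot)$ has mean zero, in the last integral we may replace $Du(x,t)$ by $Du(x,t)-Du(x,0)=\int_0^tDv(x,t')\,dt'$. Therefore
\[
\int v^2\phi\le\ve T\Big(\int v^2\phi\Big)^{1/2}\Big(\int|Dv|^2\phi\Big)^{1/2}\le C\ve T\int v^2\phi .
\]
For small $\ve$ this forces $v\equiv0$.
\end{proof}

\section{A shrinking ring and its linearized equation}\label{S:ring}

We first describe a setting which covers both \eqref{ac} and \eqref{unb}. Let $f=-F'$ be a cubic polynomial with leading coefficient $-1$. Let $\Sigma$ be either a point or a flat two-dimensional torus, with variable $\eta$. If $\Sigma$ is a torus we assume that $f$ is odd, and we call a function \emph{admissible} if it is odd under $\eta\to-\eta$. If $\Sigma$ is a point, all functions are admissible.

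Let $U(\eta)$ be an admissible solution of $\Delta_\eta U+f(U)=0$. For $u=U+v$, equation \eqref{e0} on $\R^m\times\Sigma$ becomes
\begin{equation}\label{v}
v_t=\Delta v+Av+N(v),\qquad A=\Delta_\eta+f'(U),\qquad N(v)=bv^2-v^3.
\end{equation}
Here $b=f''(U)/2$, and $\Delta$ acts on the variables of $\R^m$. This equation preserves admissibility. We make three hypotheses, in which ``radial'' refers to the variable $y\in\R^3$.

\begin{itemize}
\item[(H1)] On admissible functions, $A\le-\kappa$ for some $\kappa>0$.
\item[(H2)] Equation \eqref{v} has a radial admissible steady state $Q\not\equiv0$ on $\R^3\times\Sigma$, tending to $0$ as $|y|\to\infty$. On admissible functions in $L^2(\R^3\times\Sigma)$, the operator $L=\Delta+A+N'(Q)$ has exactly one positive eigenvalue $\lambda$, which is simple. Its kernel is spanned by $\p_{y_1}Q,\p_{y_2}Q,\p_{y_3}Q$.
\item[(H3)] Equation \eqref{v} has a bounded radial admissible solution $H(y,\eta,s)$ on $\R^3\times\Sigma\times\R$ which tends uniformly to $Q$ as $s\to-\infty$, to $0$ as $s\to+\infty$, and to $0$ as $|y|\to\infty$.
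\end{itemize}

\begin{thrm}\label{T:gen}
Under the hypotheses {\rm(H1)--(H3)}, equation \eqref{v} has a bounded admissible solution on $\R^4\times\Sigma\times\R$ which is limit periodic and not stationary.
\end{thrm}

The proof occupies this section and the next. We usually omit $\eta$ from the notation, and we denote by $\psi$ an eigenfunction of $L$ for $\lambda$. It is radial, because $\lambda$ is simple.

We begin with some standard consequences of the hypotheses. Let $P_t=e^{t\Delta}e^{tA}$. If $d$ is a $1$-Lipschitz function on $\R^m$ and $\varphi$ is admissible, then (H1) and the inequality $\mu|x|\le|x|^2/(8t)+2\mu^2t$ give
\begin{equation}\label{semi}
\sup e^{\mu d}|P_t\varphi|\le Ce^{(2\mu^2-\kappa)t}\sup e^{\mu d}|\varphi| .
\end{equation}
Let $\mathcal S$ be the class of smooth admissible functions on $\R^3\times\Sigma$ all of whose derivatives are $O(e^{-\mu|y|})$ whenever $2\mu^2<\kappa$. Since $Q$ vanishes at infinity, Duhamel's formula and \eqref{semi}, applied with $d=\min(|y|,M)$ and $M\to\infty$, show that $Q,\psi\in\mathcal S$. In the same way, if $g\in\mathcal S$ is orthogonal to $\ker L$, then $Lw=g$ has a unique solution $w\in\mathcal S$ orthogonal to $\ker L$. The same argument shows that $H$ decays exponentially in $|y|$, uniformly in $s$.

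On radial functions $L$ has no kernel. Hence $Q$ is a hyperbolic equilibrium in the class of bounded radial functions, while $0$ is exponentially stable. The convergence of $H$ as $s\to\pm\infty$ is therefore exponential. Interpolating, we may fix $\mu,\sigma>0$, with $18\mu^2<\kappa$ and $\sigma\le\min(1,\kappa/4,\lambda/4)$, such that for every $j$
\begin{equation}\label{Hdec}
\begin{aligned}
|D^j(H-Q)|&\le C_je^{\sigma s-3\mu|y|}&&\text{for } s\le0,\\
|D^jH|&\le C_je^{-\sigma s-3\mu|y|}&&\text{for } s\ge0.
\end{aligned}
\end{equation}

We write $x=(z_1,z_2)\in\C^2=\R^4$ and $\rho=|z_1|$. A function is called \emph{invariant} if it is unchanged under $x\to e^{i\theta}x$ for all $\theta\in\R$. Let $\Gamma=\{|z_1|=1,\ z_2=0\}$. Given a radius $r=r(s)$, we put
\[
y=(\rho-r(s),z_2)\in\R^3,\qquad d(x,s)=|y|=\operatorname{dist}(x,r(s)\Gamma).
\]
For a large parameter $R$, and with $s_+=\max(s,0)$, we use the notation
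\[
|\varphi|_s=\sup_{x,\eta}e^{\mu d(x,s)}|\varphi(x,\eta,s)|,\qquad
m_p(s)=r(s)^{-p}e^{-\sigma s_+}+R^{-1}e^{-\sigma|s|}.
\]
Finally, we fix a smooth function $0\le\chi\le 1$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, such that $\tilde\chi=\sqrt{1-\chi^2}$ is also smooth.

In this section $C$ denotes constants independent of $R$. We write $C_0$ for constants which are also independent of the integer $K$ below.

\begin{lemma}\label{L:ring}
Let $K\ge2$. For all large $R$ there exist a Lipschitz function $r(s)$ with
\begin{equation}\label{r}
r=R\quad\text{for }s\ge0,\qquad \tfrac12\le-rr'\le2\quad\text{for }s<0,
\end{equation}
and an admissible invariant function $w$ on $\R^4\times\Sigma\times\R$ such that
\begin{equation}\label{w}
|w|\le Ce^{-2\mu d-\sigma s_+},\qquad|w-H(y,s)|\le C_0r^{-2}.
\end{equation}
Moreover, the error $\mathcal E=w_s-\Delta w-Aw-N(w)$ satisfies $|\mathcal E|_s\le Cm_K(s)$.
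\end{lemma}

\begin{proof}
On functions of $y$ which are symmetric about the $y_1$-axis we have $\Delta_x=\Delta_y+(r+y_1)^{-1}\p_{y_1}$. We look for
\[
Q_K=Q+\sum_{j=2}^Kr^{-j}w_j(y),\qquad r'=-\frac1r+\sum_{j=2}^Kc_jr^{-j},
\]
with axially symmetric $w_j\in\mathcal S$. The error of $Q_K$ is
\[
r'\p_rQ_K-\Big(r'+\frac1{r+y_1}\Big)\p_{y_1}Q_K-\Delta_yQ_K-AQ_K-N(Q_K).
\]
Expand it in powers of $1/r$. The coefficients of $r^0$ and $r^{-1}$ vanish. For $2\le j\le K$, the coefficient of $r^{-j}$ has the form $-Lw_j-c_j\p_{y_1}Q-g_j$. Here $g_j\in\mathcal S$ is axially symmetric, and is determined by the $w_i$ and $c_i$ with $i<j$. By symmetry $g_j$ is orthogonal to $\p_{y_2}Q$ and $\p_{y_3}Q$. We choose $c_j$ so that $c_j\p_{y_1}Q+g_j$ is orthogonal to $\p_{y_1}Q$, and then solve for $w_j\perp\ker L$. The $w_j$ and $c_j$ do not depend on $K$. In $\{|y|\le r/2\}$ the error of $Q_K$ is $O(r^{-K-1}e^{-2\mu|y|})$.

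For $s\le 0$ let $r$ solve the above differential equation with $r(0)=R$, and let $r=R$ for $s\geq0$. Then \eqref{r} holds for large $R$. We set
\[
w=\chi(|y|/r)\Big[H(y,s)+e^{-s_+}\sum_{j=2}^Kr^{-j}w_j(y)\Big].
\]
The bounds \eqref{w} follow from \eqref{Hdec}. For $s<0$ the bracket equals $Q_K+Z$, where $Z=H-Q$. Its error differs from that of $Q_K$ by
\[
-\Big(r'+\frac1{r+y_1}\Big)\p_{y_1}Z+N(Q_K)+N(Q+Z)-N(Q)-N(Q_K+Z),
\]
which is $O(r^{-1}e^{\sigma s-2\mu|y|})$. For $s>0$ the error of the bracket comes from the term $(R+y_1)^{-1}\p_{y_1}H$ and from the sum, and it is $O(R^{-1}e^{-\sigma s-2\mu|y|})$. The cutoff contributes $O(e^{-\mu r/4-\sigma s_+-\mu|y|})$.
\end{proof}

We next solve the equation linearized at $w$. Let $\LL=\Delta+A+N'(w)$. Let $\|\cdot\|$ and $\la\cdot,\cdot\ra$ be the norm and scalar product of $L^2(\R^4\times\Sigma)$, and let $e(s)$ be the function $\chi(|y|/r)\rho^{-1/2}\psi(y)$ normalized so that $\|e(s)\|=1$.

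\begin{lemma}\label{L:lin}
There exist $K\ge5$, $s_1<0$ and $C$ such that the following holds for all large $R$. If $g$ is admissible and invariant and $|g|_s\le m_K(s)$ for all $s$, then the problem
\begin{equation}\label{lin}
\varphi_s-\LL\varphi=g\quad\text{in }\R^4\times\Sigma\times\R,\qquad\la\varphi(s_1),e(s_1)\ra=0,
\end{equation}
has a unique admissible invariant solution with $|\varphi|_s=O(m_{K-2}(s))$. This solution satisfies $|\varphi|_s\le Cm_{K-2}(s)$ for all $s$.
\end{lemma}

\begin{proof}
\emph{Step 1: spectral bounds.} For $s<0$ let $\delta(s)=(r^{-2}+e^{\sigma s})^{1/2}$. This is an increasing function. By \eqref{Hdec} and \eqref{w},
\begin{equation}\label{pot}
|N'(w)-N'(Q(y))|\le C_0\delta^2 .
\end{equation}
For axially symmetric $G(y)$ we have $\Delta_x(\rho^{-1/2}G)=\rho^{-1/2}(\Delta_yG+G/(4\rho^2))$. Together with $|r'|\le2/r$, this gives
\begin{equation}\label{e}
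\|\LL e-\lambda e\|+\|e_s\|\le C_0\delta .
\end{equation}
We claim that, for admissible invariant $\varphi$ with $\la\varphi,e\ra=0$,
\begin{equation}\label{form}
\la\LL\varphi,\varphi\ra\le C_0\delta^2\|\varphi\|^2 .
\end{equation}
By \eqref{pot} we may replace $N'(w)$ by $N'(Q(y))$. Let $\varphi_1=\chi(d/r)\varphi$ and $\varphi_2=\tilde\chi(d/r)\varphi$. The quadratic form at $\varphi$ is at most the sum of its values at $\varphi_1$ and $\varphi_2$, plus $C_0r^{-2}\|\varphi\|^2$. Its value at $\varphi_2$ is nonpositive by (H1), because $N'(Q)$ is small where $d\ge r/4$.

The invariant function $\varphi_1$ is determined by its restriction to the half-space where $z_1=\rho>0$. On this half-space put $G=(2\pi\rho)^{1/2}\varphi_1$, and regard $G$ as a function of $y\in\R^3$. Then $\|G\|_{L^2(\R^3\times\Sigma)}=\|\varphi_1\|$. Discarding the angular derivative, we find
\[
\int_{\R^4\times\Sigma}|D_x\varphi_1|^2\ge\int_{\R^3\times\Sigma}\Big(|D_yG|^2-\frac{G^2}{4\rho^2}\Big).
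\]
The condition $\la\varphi,e\ra=0$ says exactly that $G$ is orthogonal to $\psi$. By (H2), the quadratic form of $L$ is then nonpositive at $G$. Since $\rho\ge r/2$ on the support of $G$, this proves \eqref{form}.

\emph{Step 2: an $L^2$ estimate.} Let $\varphi$ solve \eqref{lin} on an interval $[s_0,s_1]$. Put $\alpha=|\la\varphi,e\ra|$ and $\beta=\|\varphi-\la\varphi,e\ra e\|$. By \eqref{e} and \eqref{form}, for almost every $s$,
\[
\alpha'\ge\lambda\alpha-C_0\delta(\alpha+\beta)-\|g\|,\qquad
\beta'\le C_0\delta^2\beta+C_0\delta\alpha+\|g\| .
\]
Let $M=4C_0/\lambda$ and $X=\beta-M\delta\alpha$. Choose $s_1$ so negative, and $R$ so large, that $\delta\le1$ and $M\delta\le1$ for $s\le s_1$. Since $\delta'\ge0$, we obtain
\begin{equation}\label{ode}
\alpha'\ge\frac\lambda2\alpha-C_0\delta X-\|g\|,\qquad X'\le(1+M)C_0\delta^2X+2\|g\| .
\end{equation}
By \eqref{r}, $\int_{s'}^s\delta^2\le2\log(r(s')/r(s))+1/\sigma$. Put $K_0=2(1+M)C_0$. This number does not depend on $K$, and we now fix $K\ge K_0+5$.

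We have $\|g\|\le Cr^{1/2}m_K$. If $X(s_0)\le0$, the second inequality in \eqref{ode} gives
\[
X(s)\le C\int_{-\infty}^s\Big(\frac{r(s')}{r(s)}\Big)^{K_0}r(s')^{1/2}m_K(s')\,ds'\le Cr(s)^{1/2}m_{K-2}(s).
\]
We integrate the first inequality backwards from $\alpha(s_1)=0$:
\[
\alpha(s)\le\int_s^{s_1}e^{-\lambda(s'-s)/2}\big(C_0\delta X_++\|g\|\big)\,ds' .
\]
For large $R$ we have $m_{K-2}(s')\le e^{\sigma(s'-s)}m_{K-2}(s)$ when $s\le s'\le0$. Since $\sigma\le\lambda/4$, we conclude that
\begin{equation}\label{L2}
\|\varphi(s)\|\le Cr(s)^{1/2}m_{K-2}(s),\qquad s_0\le s\le s_1 .
\end{equation}

\emph{Step 3: existence and uniqueness.} Solve the Cauchy problem with $\varphi(s_0)=c\,e(s_0)$, $c\in\R$, so that $X(s_0)\le0$. If $g=0$ and $\alpha(s_1)=0$, Step 2 gives $c=0$. Hence the affine map $c\mapsto\la\varphi(s_1),e(s_1)\ra$ is injective for every $g$, and it has a zero. Letting $s_0\to-\infty$ we obtain a solution of \eqref{lin} which satisfies \eqref{L2} for all $s\le s_1$. We continue it forward in time.

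For uniqueness, let $g=0$ and $|\varphi|_s=O(m_{K-2})$. Then $X(s)\le C(r(s_0)/r(s))^{K_0}\|\varphi(s_0)\|$, and the right-hand side tends to $0$ as $s_0\to-\infty$. Thus $X\le0$, and \eqref{ode} gives $\alpha=0$ and then $\beta=0$.

\emph{Step 4: the pointwise estimate.} The images of a unit ball $B_1(x)$ under the circle action include at least $c(1+|x|)$ disjoint balls. Moreover $r\le(1+d)(1+|x|)$. Hence
\[
\|\varphi(s)\|_{L^2(B_1(x)\times\Sigma)}\le C(1+d)^{1/2}r^{-1/2}\|\varphi(s)\| .
\]
Interior parabolic estimates and \eqref{L2} now give $|\varphi|\le C(1+d)^{1/2}m_{K-2}$ for $s\le s_1$. They also show that $\varphi$ is bounded there. By \eqref{w} it follows that $|N'(w)\varphi|_s\le Cm_{K-2}(s)$ for $s\le s_1$.

Since $|d_s|\le2/R$, Duhamel's formula and \eqref{semi} give, for every $s$,
\[
|\varphi|_s\le C\int_{-\infty}^se^{-\kappa(s-s')/2}\big(|N'(w)\varphi|_{s'}+m_K(s')\big)\,ds' .
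\]
This proves the desired bound for $s\le s_1$. For $s\ge s_1$ we have $|N'(w)|\le Ce^{-\sigma s}$, and $m_K$, $m_{K-2}$ are both comparable to $R^{-1}e^{-\sigma s}$. Since $\sigma\le\kappa/4$, Gronwall's inequality gives $|\varphi|_s\le CR^{-1}e^{-\sigma s}$.
\end{proof}

\section{The gluing of infinitely many rings in $\R^4\times\Sigma$}\label{S:glue}

We now choose the planes of the rings. Let $\Z_2$ be the compact group of $2$-adic integers. We write its elements in base four, $\vartheta=\sum_{l\ge0}d_l4^l$ with $d_l\in\{0,1,2,3\}$, and we set
\[
\zeta(\vartheta)=\sum_{l\ge0}3^{-l}\,i^{d_l}\in\C,\qquad
O(\vartheta)=\frac1{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1&-\bar\zeta\\ \zeta&1\end{pmatrix}\in SU(2).
\]
These maps are continuous, and $|\zeta|\le3/2$. If the first different digit of $\vartheta$ and $\vartheta'$ has index $l$, then $|\zeta(\vartheta)-\zeta(\vartheta')|\ge(\sqrt2-1)3^{-l}$. If moreover $\vartheta-\vartheta'$ is an integer, then $4^l$ divides it.

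Fix $\vartheta\in\Z_2$ and let $O_k=O(\vartheta+k)$, $k\in\Z$. On the circle $O_k\Gamma$ we have $z_2/z_1=\zeta(\vartheta+k)$. Since $\log_43<4/5$, it follows that
\begin{equation}\label{ang}
\operatorname{dist}(O_k\Gamma,O_j\Gamma)\ge c\,|k-j|^{-4/5},\qquad k\ne j,
\end{equation}
with $c$ independent of $\vartheta$. The point is that the exponent is less than $1$.

For $T\ge1$ and a function $G(x,\eta,s)$ we write
\[
G^{[k]}(x,\eta,t)=G(O_k^{-1}x,\eta,t-kT).
\]
The matrices $O_k$ commute with the circle action, so this operation preserves invariance. We put $\Om=e^{-\mu d-\sigma s_+}$ and $\Om_k=\Om^{[k]}$.

\begin{lemma}\label{L:sep}
For fixed $R$, the quantity
\[
\ve_T=\sup_{\vartheta,k,x,t}\ r(t-kT)^K\sum_{j\ne k}\min(\Om_k,\Om_j)(x,t)
\]
tends to $0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $R$. Let $s<s'$ be the two numbers $t-kT$ and $t-jT$. Put $\tau=s'-s=|k-j|T$ and $D=\max(|s|,|s'|)\ge\tau/2$. Let $\ell$ be the distance between the two rings at time $t$. By \eqref{ang},
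\[
\ell^2\ge(r(s)-r(s'))^2+c\,r(s)r(s')|k-j|^{-8/5}.
\]
Moreover $\min(\Om_k,\Om_j)\le(\Om_k\Om_j)^{1/2}\le e^{-(\mu\ell+\sigma s'_+)/2}$. We claim that $\ell+s'_+\ge cD^{1/20}$ when $T$ is large.

This is clear if $s'\ge D/4$. Otherwise $s=-D$, and we use \eqref{r}, which implies $R^2+D\le r(s)^2\le R^2+4D$. If $\tau\ge D^{11/20}$, then
\[
\ell\ge r(s)-r(s')\ge\frac{\min(\tau,D)}{2r(s)}\ge cD^{1/20}.
\]
If $\tau<D^{11/20}$, then $s'\le-D/2$, so both radii are at least $\sqrt{D/2}$. Since $|k-j|\le D^{11/20}$, we obtain $\ell\ge cD^{1/2-11/25}\ge cD^{1/20}$. This proves the claim.

Finally, $r(t-kT)^K\le CD^{K/2}$. Hence $\ve_T\le C\sum_{j\ge1}\exp(-c(jT)^{1/20})$.
\end{proof}

At each point $\Om_k\to0$ as $|k|\to\infty$. Applying the lemma to the index for which $\Om_k$ is largest, we see that $\sum_k\Om_k\le2$ when $T$ is large.

\begin{proof}[Proof of Theorem \ref{T:gen}]
\emph{Step 1: a system for the rings.} We look for a solution of the form
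\[
v=\sum_{k\in\Z}v_k,\qquad v_k=(w+\varphi_k)^{[k]} .
\]
A direct computation gives
\[
N(v)-\sum_kN(v_k)=\sum_{k<j}J_{kj},\qquad J_{kj}=v_kv_j(2b-2v-v_k-v_j).
\]
We divide each term $J_{kj}$ between the two rings involved, and define $I_k$ by
\[
I_k^{[k]}=\sum_{j\ne k}\frac{\Om_k}{\Om_k+\Om_j}\,J_{kj}.
\]
Then $v$ solves \eqref{v} provided that, for every $k$,
\begin{equation}\label{sys}
\p_s\varphi_k-\LL\varphi_k=-\mathcal E+\big[N(w+\varphi_k)-N(w)-N'(w)\varphi_k\big]+I_k .
\end{equation}

\emph{Step 2: solution of the system.} Consider sequences $(\varphi_k)$ of continuous admissible invariant functions with
\[
\sup_{k,s}\frac{|\varphi_k|_s}{m_{K-2}(s)}\le C_1 .
\]
Here $C_1$ is twice the product of the constant in Lemma \ref{L:lin} and the constant in the bound for $\mathcal E$. For large $R$ we have $|v_k|\le C\Om_k$, and thus $|v|\le C$.

We measure the right-hand side $g$ of \eqref{sys} in the norm $\sup_s|g|_s/m_K(s)$. Since $K\ge5$, we have $m_{K-2}^2\le CR^{-1}m_K$. Hence the term in brackets has norm at most $C/R$, and its Lipschitz constant as a function of $(\varphi_k)$ is at most $C/R$. By Lemma \ref{L:sep},
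\[
|I_k^{[k]}|\le C\,\Om_k\sum_{j\ne k}\min(\Om_k,\Om_j)\le C\ve_T\,r(t-kT)^{-K}\Om_k .
\]
Thus $I_k$ has norm at most $C\ve_T$. As $J_{kj}$ is a polynomial divisible by $v_kv_j$, the same computation bounds the Lipschitz constant of $I_k$ by $C\ve_T$.

We take $R$ large, and then $T$ large. By Lemma \ref{L:lin} and the contraction principle, \eqref{sys} has a unique solution in the above set such that $\la\varphi_k(s_1),e(s_1)\ra=0$ for all $k$. On compact sets $\Om_k\le Ce^{-c\sqrt{|k|}}$, uniformly in $\vartheta$, so all the series converge locally uniformly. The sum $v=v^\vartheta$ is a bounded distributional solution of \eqref{v}, and it is therefore smooth.

\emph{Step 3: the solution is not stationary.} Fix $s_2>0$, independent of $R$ and $T$, such that
\[
\sup|H(\cdot,-s_2)-Q|+\sup|H(\cdot,s_2)|\le\tfrac14\sup|Q| .
\]
For $|x|\le2R$ and $t=\pm s_2$, the sum $\sum_{k\ne0}\Om_k$ tends to $0$ as $T\to\infty$. By \eqref{w}, on this set $v$ differs from $H(y,s)^{[0]}$ by at most $C/R+o(1)$. If $R$ and then $T$ are large, the supremum of $|v|$ over $\{|x|\le2R\}\times\Sigma$ is thus greater than $\frac12\sup|Q|$ at time $-s_2$, and smaller than $\frac12\sup|Q|$ at time $s_2$.

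\emph{Step 4: the solution is limit periodic.} The numbers $R$ and $T$ do not depend on $\vartheta$. The uniqueness in Step 2 gives
\begin{equation}\label{shift}
v^{\vartheta+1}(x,t)=v^\vartheta(x,t+T).
\end{equation}
Let $\vartheta_i\to\vartheta$. By parabolic estimates, along a subsequence each of the corresponding functions $\varphi_k$ converges locally uniformly. The limits satisfy the same bounds, the same orthogonality conditions, and the system \eqref{sys} for $\vartheta$. By uniqueness, $v^{\vartheta_i}\to v^\vartheta$ locally uniformly.

Thus $(\vartheta,x,\eta,t)\mapsto v^\vartheta$ is uniformly continuous on $\Z_2\times E\times\Sigma\times[0,T]$ for every compact $E\subset\R^4$. Given $\delta>0$, there is therefore $l$ such that $|v^{\vartheta+4^lj}-v^\vartheta|\le\delta$ on $E\times\Sigma\times[0,T]$ for all $\vartheta\in\Z_2$ and $j\in\Z$. By \eqref{shift}, this is \eqref{lp} with $T_0=4^lT$.
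\end{proof}

\section{Recurrent solutions of the unbalanced equation in dimension $n\ge4$}\label{S:unb}

We recall the known facts on ground states which we need. Let
\begin{equation}\label{two}
f(u)=u(1-u)(u-a),\quad 0<a<\tfrac12,\qquad\text{or}\qquad f(u)=-u+\gamma u^3,\quad\gamma>0 .
\end{equation}
In both cases $\Delta Q+f(Q)=0$ has a unique positive radial solution in $\R^3$ tending to $0$ at infinity, and the kernel of $\Delta+f'(Q)$ is spanned by the first derivatives of $Q$. For the second nonlinearity see \cite{K}, \cite{W}. For the first, this is the result of \cite{LR} on $-u^3+u^2-\nu u$, $0<\nu<2/9$, after a scaling with $\nu=a/(1+a)^2$.

By \cite{BL} and uniqueness, $Q$ is a dilation of a minimizer of the Dirichlet integral under one constraint. Hence $\Delta+f'(Q)$ has at most one positive eigenvalue. It has exactly one, since $\p_{y_1}Q$ changes sign. We again call it $\lambda$, with eigenfunction $\psi>0$. The next lemma is standard.

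\begin{lemma}\label{L:het}
For $f$ as in \eqref{two}, the equation $H_s=\Delta H+f(H)$ has a radial solution $0\le H\le Q$ in $\R^3\times\R$ which tends uniformly to $Q$ as $s\to-\infty$ and to $0$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
Comparison at infinity gives $\psi\le CQ$. For small $\delta>0$ the function $Q-\delta\psi$ is thus positive, and
\[
\Delta(Q-\delta\psi)+f(Q-\delta\psi)=-\delta\lambda\psi+O(\delta^2\psi^2)\le0 .
\]
The solution with this initial datum decreases in time. By the uniqueness of $Q$, its limit is $0$. Translate it in time so that it equals $Q(0)/2$ at $(0,0)$, and let $\delta\to0$. The initial times tend to $-\infty$, and we obtain an eternal solution $0\le H\le Q$ which is nonincreasing in time. Its limits as $s\to-\infty$ and $s\to+\infty$ are distinct steady states, hence $Q$ and $0$. The convergence is uniform by Dini's theorem.
\end{proof}

\begin{thrm}\label{T:unb}
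Let $n\ge4$ and $0<|h|<2/(3\sqrt3)$. Then \eqref{unb} has a bounded solution in $\Rn\times\R$ which is limit periodic and not stationary. In particular, its $\alpha$- and $\omega$-limit sets contain no steady state.
\end{thrm}

\begin{proof}
An affine change of $u$ and a parabolic scaling reduce \eqref{unb} to $u_t=\Delta u+u(1-u)(u-a)$, with $0<a<1/2$. Let $\Sigma$ be a point and $U=0$. Then (H1) holds with $\kappa=a$, (H2) was recalled above, and (H3) is Lemma \ref{L:het}. Theorem \ref{T:gen} gives the solution for $n=4$. For $n>4$ we take it independent of the other variables.
\end{proof}

\section{Recurrent solutions of the Allen-Cahn equation in dimension $n\ge6$}\label{S:ac}

By the Pohozaev identity, \eqref{ac} has no nonconstant steady state which tends to $1$, or to $-1$, at infinity. We use instead a family of stripes which is stable among odd functions, but only barely. The nucleus will be a small patch of stripes in the perpendicular direction.

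\begin{thrm}\label{T:ac}
Let $n\ge6$. Then \eqref{ac} has a solution in $\Rn\times\R$, with $|u|<1$, which is limit periodic and not stationary. In particular, its $\alpha$- and $\omega$-limit sets contain no steady state.
\end{thrm}

\begin{proof}
We verify (H1)--(H3) for $f(u)=u-u^3$ and a suitable torus $\Sigma$. Theorem \ref{T:gen} then gives a solution on $\R^4\times\Sigma$, which lifts to $\R^6$ and extends trivially to $\Rn$. Every nonconstant bounded eternal solution satisfies $|u|<1$, by comparison with the ordinary differential equation and the strong maximum principle.

\emph{Step 1: the stripes.} For $\ell>2\pi$ let $U(\eta_1)$ be the odd $\ell$-periodic solution of $U''+U-U^3=0$ which is positive on $(0,\ell/2)$. Consider the operator $\p_{\eta_1}^2+1-3U^2$ on $\R/\ell\Z$. It maps $U$ to $-2U^3$, so it is negative definite on odd functions. Its top eigenvalue $\Lambda$ is simple, with an even eigenfunction $p>0$. We have $\Lambda>0$, because $U'$ lies in the kernel and changes sign.

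For $\ve\ge0$ let $\Sigma=(\R/\ell\Z)\times(\R/2\pi\Z)$, with the flat metric for which
\[
\Delta_\eta=\p_{\eta_1}^2+(\Lambda+\ve^2)\p_{\eta_2}^2 .
\]
We write $A_\ve$ for the corresponding operator $A$, and note that $N(v)=-3Uv^2-v^3$. In this proof $\la G\ra$ denotes the mean value of $G$ over $\Sigma$.

The admissible functions are spanned by odd functions of $\eta_1$ times $\cos j\eta_2$, $j\ge0$, and even functions of $\eta_1$ times $\sin j\eta_2$, $j\ge1$. Hence the top admissible eigenvalue of $A_\ve$ is $-\ve^2$ when $\ve$ is small. Its eigenfunction is
\[
\Phi=p(\eta_1)\sin\eta_2,
\]
which we normalize by $\la\Phi^2\ra=1$. Let $\Pi$ be the orthogonal projection on the complement of $\Phi$. On the range of $\Pi$ we have $A_\ve\le A_0\le-c$, with $c>0$ independent of $\ve$. In particular, (H1) holds for small $\ve>0$.

Since $\la U\Phi^3\ra=0$, we may define
\[
\Psi=(-A_0)^{-1}(U\Phi^2)\perp\Phi,\qquad\gamma=18\la U\Phi^2\Psi\ra-\la\Phi^4\ra .
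\]
We have $U\perp\Phi$ and $-A_0U=2U^3$. The Cauchy-Schwarz inequality for the form $-A_0$ then gives
\[
\gamma\ge9\,\frac{\la U^2\Phi^2\ra^2}{\la U^4\ra}-\la\Phi^4\ra .
\]
As $\ell\downarrow2\pi$ we have $U\to0$, $U/\max U\to\sin\eta_1$ and $\Phi\to\sqrt2\sin\eta_2$. The right-hand side thus tends to $6-3/2$. We fix $\ell$ so that $\gamma>0$, and from now on $\ve\to0$.

\emph{Step 2: construction of $Q$ and $H$.} Let $Y=\ve y$, $\tau=\ve^2s$, and
\[
v=\ve B(Y,\tau)\Phi+\ve^2W(Y,\eta,\tau),\qquad W=\Pi W .
\]
Equation \eqref{v} on $\R^3\times\Sigma$ becomes
\begin{align}
B_\tau-\Delta B+B&=-\big\la\Phi\big[6UB\Phi W+3\ve UW^2+(B\Phi+\ve W)^3\big]\big\ra,\label{B}\\
\ve^2(W_\tau-\Delta W)-A_\ve W&=-\Pi\big[3U(B\Phi+\ve W)^2+\ve(B\Phi+\ve W)^3\big].\label{W}
\end{align}
Let $\mathcal X$ be the Banach space of bounded functions on $\R^3\times\R$ which are radial in $Y$ and H\"older continuous with exponent $1/2$. The operator $\mathcal G=(\p_\tau-\Delta+1)^{-1}$ maps bounded radial functions into $\mathcal X$. The inverse of the operator on the left of \eqref{W} is
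\[
g\mapsto\int_0^\infty e^{tA_\ve}\,e^{\ve^2t\Delta}\,\Pi g(\cdot,\tau-\ve^2t)\,dt .
\]
It is bounded on admissible functions in $L^\infty$, uniformly in $\ve$. It maps $U\Phi^2G$ to $\Psi G+o(1)$ in $L^\infty$, uniformly for $G$ in bounded subsets of $\mathcal X$.

Let $B$ range in a fixed large ball of $\mathcal X$. The right-hand side of \eqref{W} has Lipschitz constant $O(\ve)$ in $W$. Hence \eqref{W} has a unique solution $W_\ve(B)$ in a fixed ball of $L^\infty$, and $W_\ve(B)\to-3B^2\Psi$ in $C^1$ as a map into $L^\infty$. Equation \eqref{B} therefore takes the form
\begin{equation}\label{red}
B=\mathcal G\big(\gamma B^3+\mathcal R_\ve(B)\big),
\end{equation}
where $\mathcal R_\ve\to0$ in $C^1$ as a map from that ball of $\mathcal X$ into $L^\infty$.

Let $B_0$ be the ground state for $f(B)=-B+\gamma B^3$, and let $B_*$ be the solution given by Lemma \ref{L:het}. Both solve \eqref{red} with $\mathcal R_\ve=0$. Since $B_0$ is hyperbolic in the radial class, the equation
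\[
\varphi_\tau-\Delta\varphi+\varphi-3\gamma B_0^2\varphi=g
\]
has a unique bounded radial solution for each bounded radial $g$. By the inverse function theorem, for small $\ve$ equation \eqref{red} has a unique solution $B_\ve$ in a fixed neighborhood of $B_0$, and $B_\ve\to B_0$ in $\mathcal X$. By uniqueness it does not depend on $\tau$. We put
\[
Q=\ve B_\ve\Phi+\ve^2W_\ve(B_\ve).
\]

The same linear equation with $B_*$ in place of $B_0$ has a bounded solution operator. Indeed, on a half-line $\tau\le\tau_0$, with $\tau_0$ very negative, it is a small perturbation of the previous one. The continuation of the solution stays bounded, because $B_*\to0$ uniformly as $\tau\to+\infty$. Thus the linearization of \eqref{red} at $B_*$ has a bounded right inverse. Consequently \eqref{red} has a solution $B=B_*+o(1)$ in $\mathcal X$, and we let $H$ be the corresponding function $v$.

It remains to identify the limits of $H$, for a fixed small $\ve$. A local limit of time translates of $B$, as the times tend to $-\infty$, solves \eqref{red} and is close to $B_0$ in $\mathcal X$. It therefore equals $B_\ve$. A local limit of translates of $(B,W)$ with $\tau\to+\infty$ or $|Y|\to\infty$ is a bounded solution of \eqref{B}, \eqref{W} with $\sup|B|$ small. For such a solution \eqref{W} gives $\sup|W|\le C\sup|B|^2$. Then \eqref{B} gives $\sup|B|\le C\sup|B|^3$, so the limit is zero. The last argument also applies to $Q$. This shows that $Q$ vanishes at infinity and that (H3) holds.

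\emph{Step 3: the spectrum of $L$.} Consider an admissible test function $\varphi=\xi(Y)\Phi+\ve Z(Y,\eta)$, with $Z=\Pi Z$. Up to a positive factor, the quadratic form of $L$ at $\varphi$ is
\[
\mathcal Q=\int_{\R^3}\Big(-|D\xi|^2-\xi^2-\ve^2\la|D_YZ|^2\ra+\la ZA_\ve Z\ra+\ve^{-2}\la N'(Q)\varphi^2\ra\Big)\,dY .
\]
Now $N'(Q)=-6UQ-3Q^2$ and $\la U\Phi^3\ra=0$. Moreover $B_\ve\to B_0$ and $W_\ve(B_\ve)\to-3B_0^2\Psi$ uniformly. Hence
\begin{align*}
\ve^{-2}\la N'(Q)\varphi^2\ra={}&-12B_0\xi\la U\Phi^2Z\ra+\big(18\la U\Phi^2\Psi\ra-3\la\Phi^4\ra\big)B_0^2\xi^2\\
&+o(1)\big(\xi^2+\la Z^2\ra\big).
\end{align*}
With $\tilde Z=Z+6B_0\xi\Psi$ we have
\[
\la ZA_0Z\ra-12B_0\xi\la U\Phi^2Z\ra=\la\tilde ZA_0\tilde Z\ra+36\la U\Phi^2\Psi\ra B_0^2\xi^2 .
\]
Since $A_\ve\le A_0$, we obtain
\begin{equation}\label{Q}
\mathcal Q\le\int\big(-|D\xi|^2-\xi^2+3\gamma B_0^2\xi^2\big)-c\int\la\tilde Z^2\ra+o(1)\int\big(\xi^2+\la\tilde Z^2\ra\big).
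\end{equation}

The first integral is the quadratic form of $\Delta-1+3\gamma B_0^2$. This operator has one positive eigenvalue and a three-dimensional kernel, and the rest of its spectrum is negative and bounded away from zero. By \eqref{Q}, for small $\ve$ the form $\mathcal Q$ is negative definite on a subspace of codimension four. On the other hand, take for $\xi$ the top eigenfunction of this operator, and take $\tilde Z=0$. Then $\mathcal Q$ converges to the first integral in \eqref{Q}, which is positive.

Thus $L$ has at most four nonnegative eigenvalues, counted with multiplicity, and at least one of them is positive. The three functions $\p_{y_i}Q$ are linearly independent and lie in the kernel. This proves (H2), and completes the proof of the theorem.
\end{proof}

\section{The three-dimensional case and a conjecture of De Giorgi type}\label{S:open}

In our solutions about $r^2/T$ rings lie in the ball of radius $r$ at any time, and their total length is about $r^3/T$. In $\R^4$ this leaves room for the distances between them to grow with $r$. In $\R^3$ it does not, and the method breaks down. Nevertheless, we expect the theorem of Gallay and Slijep\v cevi\'c to be sharp.

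\medskip
\noindent CONJECTURE 1: \emph{Equation \eqref{unb} has a bounded solution in $\R^3\times(0,\infty)$ whose $\omega$-limit set contains no steady state.}
\medskip

The solutions we have constructed rely on unstable objects, and are not monotone in any direction in which they vary. The known counterexamples to the conjecture of \cite{BG}, on the other hand, are not recurrent. This suggests the following form of that conjecture.

\medskip
\noindent CONJECTURE 2: \emph{A bounded solution of \eqref{ac} in $\Rn\times\R$ which is uniformly recurrent in time and satisfies $\p_{x_n}u>0$ is stationary.}
\medskip

For $n\le2$ this follows from \cite{GS1}, and for time-periodic solutions from Theorem \ref{T:per}. Theorem \ref{T:ac} shows that the monotonicity cannot be dropped when $n\ge6$.

\end{document}
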